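\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Phase transition region of the Vannimenus model]{An exact criterion for phase transition in the Vannimenus model on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model with nearest-neighbor coupling $J$ and prolonged next-nearest-neighbor coupling $J_p$ on a Cayley tree of order $k\ge2$. We prove that the Gibbs measure is unique if and only if the paramagnetic fixed point has no eigenvalue outside the closed unit disc. This holds for all couplings when $k\ge100$, and for every $k\ge2$ when $J_p\ge0$ or $|J|\le\frac{k-1}{2}|J_p|$. Arbitrary boundary conditions are allowed, and the critical curves are included. Some restriction is necessary, since the criterion fails for $k=3$ near the Lifshitz point. We also construct periodic Gibbs measures of every least period $q\ge3$, except possibly $q=12$ when $k=2$.
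\end{abstract}
\maketitle

\section{Introduction}

On a Cayley tree, the effect of a boundary condition can be followed exactly through recurrence equations. This makes trees a natural setting for competing interactions. Vannimenus \cite{V} considered Ising spins on the tree of order two, each coupled to its children with strength $J$ and to its grandchildren with strength $J_p$. From the linear stability of the paramagnetic fixed point and from numerical iteration, he obtained a phase diagram with paramagnetic, ferromagnetic and modulated regions. Variants of the model, including the limit of infinite order, were studied in \cite{ITH,YOS}.

The Gibbs measures of the model have been investigated through special solutions of the recurrence equations \cite{GAUT}. Rozikov, Ak\i n and Uguz \cite{RAU} described the spin-flip symmetric solutions of periods one and two for $k=2$, and showed that symmetric solutions have no other periods. Ak\i n \cite{A} constructed Gibbs measures with memory of length 2 for $k=2$, and obtained phase transitions from three families of translation-invariant solutions and from solutions of period two. Trees of higher order were treated in \cite{A3,Ak}. Mukhamedov, Ak\i n and Khakimov \cite{MAK} derived the consistency equations for every $k$, and left open the construction of the modulated periodic solutions for $J_p<0$.

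These results are sufficient conditions for a phase transition, that is, for the existence of more than one Gibbs measure. To locate the transition one must also prove uniqueness, against all boundary conditions, up to the critical curve. Linear stability does not give this, because it concerns only small perturbations. When $J_p<0$ and $J\neq0$ the model is frustrated, and the usual reduction to plus and minus boundary conditions is unavailable. To our knowledge, no sharp uniqueness theorem was known when both couplings are nonzero.

This paper proves that the stability condition is necessary and sufficient for uniqueness in three cases (Theorem \ref{main}): when $J_p\ge0$, when $|J|\le\frac{k-1}2|J_p|$, and for all couplings when $k\ge100$. The first two cases include the tree of order two studied in \cite{A,V}. We also show that the condition is not always sufficient for $k=3$, and we construct Gibbs measures of higher periods.

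In the frustrated cases we read the recurrence along a random ray and pair it with a suitable multiplier. Pairing a monotone nonlinearity with such a multiplier is an idea from control theory, due to O'Shea and Younis \cite{OY}, Zames and Falb \cite{ZF}, and Willems and Brockett \cite{WB}. Convexity handles the differences between branches; Wu, Xu and Yang \cite{WXY} use a convex Lyapunov function for the same purpose in the antiferromagnetic Potts model. Our recurrence has additional non-monotone terms of the same order as the monotone one, and most of the work goes into estimating them.

Section 2 fixes the notation, and Section 3 reduces uniqueness to a functional equation. Section 4 contains the main theorem and the example for $k=3$. Section 5 treats periodic measures, and Section 6 summarizes what is proved and what remains open.

\section{Preliminaries and Definitions}

Let $V$ be the vertex set of the semi-infinite Cayley tree of order $k\ge2$ with root $x^{(0)}$. Every vertex $x$ has a set $S(x)$ of $k$ direct successors. We write $|x|$ for the distance to the root, $y^-$ for the parent of $y\neq x^{(0)}$, and
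$$W_n=\{x:|x|=n\},\qquad V_n=\{x:|x|\le n\}.$$
The Vannimenus model has spins $\sigma(x)\in\{-1,+1\}$ and Hamiltonian
\begin{equation}\label{ham}
H(\sigma)=-J\sum_{x}\sum_{y\in S(x)}\sigma(x)\sigma(y)-J_p\sum_x\sum_{y\in S(x)}\sum_{z\in S(y)}\sigma(x)\sigma(z).
\end{equation}
Let $H_n$ be the sum of the terms supported in $V_n$. A \emph{Gibbs measure} is any solution of the Dobrushin--Lanford--Ruelle (DLR) equations for \eqref{ham} at inverse temperature $\beta$ (see \cite{G}). No invariance or Markov chain structure is assumed. Put
$$K=\beta J,\qquad L=\beta J_p,\qquad \ell=|L|.$$
The change of variables $\sigma(x)\mapsto(-1)^{|x|}\sigma(x)$ reverses the sign of $J$ and preserves $J_p$. We therefore assume $K\ge0$ until Section 5.

For $\gamma\in\R$ let $t_\pm=\tanh(\gamma\pm L)$, and define
\begin{gather*}
\varphi(\gamma)=\frac12\ln\frac{\cosh(\gamma+L)}{\cosh(\gamma-L)},\\
s(\gamma)=\frac{t_++t_-}2=\frac{\sinh2\gamma}{\cosh2\gamma+\cosh2L},\qquad
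d(\gamma)=\frac{t_+-t_-}2=\frac{\sinh2L}{\cosh2\gamma+\cosh2L}.
\end{gather*}
Then $\varphi'=d$, $|\varphi|\le\ell$, $|d|\le\ell$ and $|s(\gamma)|\le|\gamma|$.

\section{Gibbs Measures with Memory of Length 2 and Their Functional Equations}

Given vectors $h_y=(A_y,B_y,\gamma_y)\in\R^3$ for $y\ne x^{(0)}$, define probability distributions on $\{-1,+1\}^{V_n}$, $n\ge1$, by
\begin{equation}\label{mu}
\mu_h^{(n)}(\sigma)=\frac1{Z_n}\exp\Big[-\beta H_n(\sigma)+\sum_{y\in W_n}\big(A_y\sigma(y^-)+B_y\sigma(y)+(\gamma_y-K)\sigma(y^-)\sigma(y)\big)\Big].
\end{equation}
These are the distributions with memory of length 2 of \cite{MAK}, in different coordinates.

For $u,v\in\{-1,+1\}$ expand
\begin{equation}\label{expand}
\ln\cosh(B+Lu+\gamma v)=\mathrm{const}+\Phi u+\Psi v+\Theta uv .
\end{equation}
Throughout the paper, $m=\tanh B$ and $f=m^2$. Using $\frac12\ln\frac{\cosh(B+t)}{\cosh(B-t)}=\artanh(m\tanh t)$, we find
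\begin{gather}
\Phi=\frac m2\int_{t_-}^{t_+}\frac{dt}{1-ft^2},\qquad
\Psi=\frac m2\int_{-t_-}^{t_+}\frac{dt}{1-ft^2},\label{PhiPsi}\\
\Theta=\frac{\varphi(\gamma+B)+\varphi(\gamma-B)}2=\varphi(\gamma)+\frac14\ln\frac{1-ft_+^2}{1-ft_-^2}.\label{Theta}
\end{gather}
Comparison with $f=1$ gives $|\Phi|\le\ell$ and $|\Psi|\le|\gamma|$.

We regard $\Theta$ as a function of $(\gamma,f)\in\R\times[0,1]$. It is odd in $\gamma$, and $\partial_\gamma\Theta$ lies between $0$ and $L$. Moreover,
\begin{equation}\label{dTheta}
\Theta(\gamma,0)=\varphi(\gamma),\qquad\Theta(\gamma,1)=0,\qquad
\partial_f\Theta=-\frac{s(\gamma)d(\gamma)}{(1-ft_+^2)(1-ft_-^2)}.
\end{equation}
As a function of $f$, the last expression has constant sign and nondecreasing modulus. Hence
\begin{equation}\label{Thetabd}
|\Theta(\gamma,f)|\le|\varphi(\gamma)|,\qquad|\Theta(\gamma,f)-\varphi(\gamma)|\le|\varphi(\gamma)|\,f.
\end{equation}

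Define $F(A,B,\gamma)=(k\Phi,\ kA+k\Psi,\ K+k\Theta)$, and consider the equation
\begin{equation}\label{rec}
h_y=\frac1k\sum_{z\in S(y)}F(h_z),\qquad y\neq x^{(0)}.
\end{equation}
Every solution satisfies
\begin{equation}\label{apriori}
|A_y|\le k\ell,\qquad|\gamma_y|\le K+k\ell,\qquad|B_y|\le kK+2k^2\ell.
\end{equation}

\begin{thm}\label{reduction}
Each solution $h$ of \eqref{rec} defines a Gibbs measure $\mu_h$ with marginals \eqref{mu}, and distinct solutions define distinct measures. If \eqref{rec} has exactly one solution, then the model has exactly one Gibbs measure.
\end{thm}

\begin{proof}
Let $y\in W_n$ and $z\in S(y)$. Summing $\mu_h^{(n+1)}$ over $\sigma(z)$ produces the factor
$$2e^{A_z\sigma(y)}\cosh\big(B_z+L\sigma(y^-)+\gamma_z\sigma(y)\big).$$
By \eqref{expand}, summing over the whole last level gives \eqref{mu} with the fields \eqref{rec}. Thus a solution gives consistent distributions, as in \cite{MAK}. Their Kolmogorov extension satisfies the DLR equations, since the boundary terms in \eqref{mu} do not involve $V_{n-2}$. The conditional law of $\sigma(y)$ given the other spins in $V_{|y|}$ determines $B_y$ and $\gamma_y$. Equation \eqref{rec} then determines every $A_y$.

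Now fix arbitrary spins outside $V_N$. The conditional Gibbs distribution in $V_N$ has the form \eqref{mu}, with $|A_y|\le k\ell$, $|B_y|\le kK+k^2\ell$ and $\gamma_y=K$ on $W_N$. Its marginals are obtained by applying \eqref{rec} towards the root, and the resulting fields obey \eqref{apriori}. Along any sequence of boundary conditions with $N\to\infty$, every pointwise limit point of these fields solves \eqref{rec}. If there is only one solution $h$, the conditional probability of each cylinder event therefore converges to its $\mu_h$-probability, uniformly in the boundary condition. By the DLR equations, every Gibbs measure equals $\mu_h$.
\end{proof}

\section{The translation-invariant paramagnetic measure and uniqueness}

\subsection{Basic Equations}
A solution of \eqref{rec}, and its measure, are called \emph{translation-invariant} if $h_y$ does not depend on $y$. Let $c\ge0$ be the largest root of
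\begin{equation}\label{c}
c=K+k\varphi(c).
\end{equation}
For $L\le0$ this is the only root, and $c\le K$. The point $h^*=(0,0,c)$ is the \emph{paramagnetic fixed point} of $F$. Put
\begin{equation}\label{ab}
a=ks(c)=\frac{k\sinh2c}{\cosh2c+\cosh2L},\qquad b=-k^2d(c)=-\frac{k^2\sinh2L}{\cosh2c+\cosh2L}.
\end{equation}
The derivative $DF(h^*)$ is the linear map
$$(A,B,\gamma)\mapsto(-bB/k,\ kA+aB,\ -b\gamma/k).$$
Its eigenvalues are $-b/k$ and the roots of $\lambda^2-a\lambda+b$. Since $a\ge0$, they all lie in the closed unit disc if and only if
\begin{equation}\label{S}
a\le1+b\qquad\text{and}\qquad b\le1.
\end{equation}
For $k=2$ this is the stability condition behind the phase diagram of \cite{V}.

\begin{thm}\label{main}
Let $k\ge2$. If \eqref{S} fails, the model \eqref{ham} has more than one Gibbs measure. If \eqref{S} holds, then $\mu_{h^*}$ is the only Gibbs measure in each of the following cases:
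\begin{enumerate}
\item $J_p\ge0$;
\item $J_p<0$ and $|J|\le\frac{k-1}2|J_p|$;
\item $J_p<0$ and $k\ge100$.
\end{enumerate}
In particular, for $k\ge100$ and all $J,J_p,\beta$, a phase transition occurs if and only if $a>1+b$ or $b>1$.
\end{thm}

\begin{rem}
The critical curves are explicit. With $t_\pm=a/k\mp b/k^2$, equations \eqref{c} and \eqref{ab} give
\begin{equation}\label{param}
L=\frac{\artanh t_+-\artanh t_-}2,\qquad
K=\frac{\artanh t_++\artanh t_-}2+\frac k4\ln\frac{1-t_+^2}{1-t_-^2}.
\end{equation}
The ferromagnetic curve is $a=1+b$, and the modulated curve is $b=1$. For $k\ge3$ they meet at the Lifshitz point $(a,b)=(2,1)$.
\end{rem}

We prove the first assertion here, and the three cases in the subsections below.

\begin{proof}[Proof of non-uniqueness]
Suppose that $M=DF(h^*)$ has spectral radius $\varrho>1$. Choose an eigenvalue $\lambda$ with $|\lambda|=\varrho$ and an eigenvector $e$ with $\operatorname{Re}e\ne0$. Write $F(h^*+\xi)=h^*+M\xi+F_2(\xi)$, so that $F_2(\xi)=O(|\xi|^2)$ and $DF_2(\xi)=O(|\xi|)$. Let $\xi_n=\delta\operatorname{Re}(\lambda^{-n}e)$ for $n\ge0$, and consider the map
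$$(\zeta_n)_{n\ge0}\longmapsto\Big(\sum_{j\ge0}M^jF_2(\xi_{n+j+1}+\zeta_{n+j+1})\Big)_{n\ge0}$$
on the ball $\sup_n\varrho^{2n}|\zeta_n|\le\delta^{3/2}$. Since $\|M^j\|=O(\varrho^{3j/2})$, its values have norm $O(\delta^2)$ and its Lipschitz constant is $O(\delta)$. For small $\delta>0$ it has a fixed point $\zeta$. The vectors $h_n=h^*+\xi_n+\zeta_n$ satisfy $h_n=F(h_{n+1})$ and $h_0\ne h^*$. Placing $h_n$ on $W_{n+1}$ gives a second solution of \eqref{rec}, and Theorem \ref{reduction} applies.
\end{proof}

\subsection{First Case}
Let $L\ge0$ and assume \eqref{S}. We use two standard facts about ferromagnetic pair interactions \cite[Chapter IV]{Li}. The finite-volume measures with plus boundary condition decrease stochastically to a Gibbs measure $\mu^+$. In zero field, the Gibbs measure is unique if $\mu^+$ is invariant under the global spin flip.

With the plus boundary condition outside $V_N$, the field $h_y$ depends only on $N-|y|$ and is obtained by iterating $F$. The law proportional to $e^{A_yu+B_yv+(\gamma_y-K)uv}$ is the law of $(\sigma(y^-),\sigma(y))$ in a ferromagnet with plus boundary condition. This ferromagnet consists of $y^-$, $y$ and the descendants of $y$, with the bond $\{y^-,y\}$ removed. By monotonicity and \eqref{apriori}, the iterates converge to a fixed point $(A,B,\gamma)$ of $F$, whose measure is $\mu^+$. It suffices to show that $B=0$, for then $A=k\Phi=0$ and $\mu^+$ is flip-invariant.

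By \eqref{Thetabd}, $|\gamma|\le K+k\varphi(|\gamma|)$, so $|\gamma|\le c$. The inequality $ks(u)+k^2d(u)\le1$ is equivalent to
$$k\sinh2u-\cosh2u\le\cosh2L-k^2\sinh2L,$$
whose left side increases with $u$. It holds at $u=c$ by \eqref{S}, and hence at $u=|\gamma|$. At this point $|t_-|\le t_+=s+d\le1/k\le1/2$. If $m\ne0$, then $B=k\Psi+k^2\Phi$ and \eqref{PhiPsi} give
$$\artanh|m|\le\frac{(ks+k^2d)|m|}{1-m^2/4}\le\sum_{j\ge0}\frac{|m|^{2j+1}}{4^j}<\sum_{j\ge0}\frac{|m|^{2j+1}}{2j+1}=\artanh|m|.$$
This contradiction proves case (1).\qed

\begin{rem}
Taking $u=0$ shows that, for $J_p>0$ and any $J$, there is a phase transition as soon as $\tanh\beta J_p>1/k^2$. For $k=2$ this threshold is $1/4$, whereas multiple symmetric translation-invariant solutions require $\tanh\beta J_p>1/2$ \cite{A,MAK,RAU}.
\end{rem}

\subsection{An Inequality along a Random Ray}
This subsection prepares the other two cases. We assume \eqref{S} and
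\begin{equation}\label{standing}
L<0,\qquad\kappa:=k\ell<1,\qquad\tau:=K+\ell\le\tfrac12 .
\end{equation}
These bounds will be verified in each case. Note that $0<b\le1$ and $\alpha:=a/2\in[0,1]$.

Fix a solution $h$ of \eqref{rec} and a vertex $y_0\neq x^{(0)}$. For $n\ge0$ choose $y_{n+1}$ uniformly in $S(y_n)$, and put $h_n=h_{y_n}$. For $n<0$ define $h_n=F(h_{n+1})$ recursively. Let $\E_n$ be conditional expectation given $y_0,\dots,y_n$, with $\E_n=\E$ for $n\le0$. Then
\begin{equation}\label{ray}
h_n=\E_nF(h_{n+1})\qquad\text{for all }n\in\mathbb Z,
\end{equation}
and \eqref{apriori} holds for all $n$. Write $m_n=\tanh B_n$ and $f_n=m_n^2$.

\emph{It suffices to prove that $m_0=0$.} Indeed, $y_0$ is arbitrary, so then $B\equiv0$ and $A\equiv0$. The last component of \eqref{rec} gives $\sup|\gamma_y-c|\le\kappa\sup|\gamma_y-c|$. Thus $h\equiv h^*$, and Theorem \ref{reduction} applies.

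We first observe that $0\le\gamma_n\le K$. Let $\nu$ be the supremum of $\max(-\gamma_n,0)$ over all $n$ and all rays. Since $\Theta(0,f)=0$ and $-\ell\le\partial_\gamma\Theta\le0$, we have $\gamma_n\le K+\kappa\nu$. Therefore $\gamma_n\ge K-\kappa(K+\kappa\nu)\ge-\kappa^2\nu$, which forces $\nu=0$.

On $[0,K]\times[0,1]$ define
$$\rho_1(\gamma,f)=\frac k2\int_{-t_-}^{t_+}\frac{dt}{1-ft^2}-a,\qquad
\rho_2(\gamma,f)=\frac{k^2}2\int_{t_-}^{t_+}\frac{dt}{1-ft^2}+b.$$
Both functions vanish at $(c,0)$. Since $|t_\pm|\le\tau\le1/2$, we have $(1-ft_+^2)(1-ft_-^2)\ge1-f$, and so
\begin{equation}\label{dgamma}
\begin{split}
|\partial_\gamma\rho_1|&=\frac k2\Big(\frac{1-t_+^2}{1-ft_+^2}+\frac{1-t_-^2}{1-ft_-^2}\Big)\le k,\\
|\partial_\gamma\rho_2|&=\frac{2k^2|sd|(1-f)}{(1-ft_+^2)(1-ft_-^2)}\le2k\kappa K.
\end{split}
\end{equation}
Put $g(u)=\artanh u-u$, $\rho_{i,n}=\rho_i(\gamma_n,f_n)$, and
$$w_n=m_n-a\E_nm_{n+1}+b\E_nm_{n+2},\qquad N_n=m_{n+1}\rho_{1,n+1}+m_{n+2}\rho_{2,n+2}.$$
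Eliminating $A$ from \eqref{ray} gives the scalar equation
\begin{equation}\label{scalar}
w_n+g(m_n)=\E_nN_n.
\end{equation}
We shall multiply it by
$$U_n=m_n-\alpha\E_nm_{n+1}.$$
The gain from the term $g$ is measured by
\begin{equation}\label{Q}
Q(u,v)=\tfrac34u^4-\alpha u^3v+\tfrac14v^4\ \ge\ (1-\alpha)\big(\tfrac34u^4+\tfrac14v^4\big),
\end{equation}
where the bound is Young's inequality. For $\alpha=1$, $Q$ vanishes only when $u=v$. Let $Q_n=\E Q(m_n,m_{n+1})$.

For $0<r<1$ and bounded random sequences, write
$$\langle\xi,\zeta\rangle=\sum_{n\in\mathbb Z}r^{|n|}\E\xi_n\zeta_n,\qquad
\|\xi\|_p^p=\sum_{n\in\mathbb Z}r^{|n|}\E|\xi_n|^p,\qquad
\cQ=\sum_{n\in\mathbb Z}r^{|n|}Q_n,$$
and $\|\cdot\|=\|\cdot\|_2$. The shift $(\T\xi)_n=\xi_{n+1}$ changes $\|\xi\|_p^p$ by a factor between $r$ and $1/r$. Applying $\E_n$ termwise does not increase it. The symbol $\lesssim$ denotes an inequality up to a factor $1+o(1)$ as $r\uparrow1$, with $k,K,L$ fixed. It hides no other constant.

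\begin{lem}\label{key}
Let $R$ be an odd $C^1$ function on $[-1,1]$ with $|R'(u)|\le3\varepsilon u^2$. Suppose that
\begin{equation}\label{hyp}
\langle N-R(m),U\rangle\lesssim\varepsilon'\cQ,\qquad\text{where }\varepsilon,\varepsilon'\ge0,\quad\varepsilon+\varepsilon'<\tfrac13 .
\end{equation}
Then $\sum_nQ_n<\infty$. If also $\E m_n^2\to0$ as $|n|\to\infty$, then $m_0=0$. This additional condition holds automatically when $\alpha<1$.
\end{lem}

\begin{proof}
The quadratic form $P(u,v)=u^2-auv+\frac12(1+b^2)v^2$ is nonnegative and convex, since $a^2\le(1+b)^2\le2(1+b^2)$. For $w=u_0-au_1+bu_2$, expansion gives
$$2w(u_0-\alpha u_1)=P(u_0,u_1)-P(u_1,u_2)+w^2+\frac{1-b}2\big[(1+b)(u_1^2+u_2^2)-2au_1u_2\big].$$
The last term is nonnegative by \eqref{S}. Take $u_j=\E_nm_{n+j}$ and apply Jensen's inequality to $P(u_1,u_2)$. We obtain
\begin{equation}\label{lin}
2\,\E w_nU_n\ge\E P(m_n,\E_nm_{n+1})-\E P(m_{n+1},\E_{n+1}m_{n+2}).
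\end{equation}

Since $g'(u)\ge u^2$, the odd function $g(u)-R(u)-(\frac13-\varepsilon)u^3$ is nondecreasing. It is therefore the derivative of an even convex function $G$ with $G(0)=0$. We have
\begin{gather*}
G'(u)(u-\alpha v)\ge G(u)-G(\alpha v)\ge G(u)-G(v),\\
u^3(u-\alpha v)=Q(u,v)+\tfrac14(u^4-v^4).
\end{gather*}
Multiply \eqref{scalar} by $U_n$ and take expectations. These two relations and \eqref{lin} yield
\begin{equation}\label{energy}
(\tfrac13-\varepsilon)Q_n\le\E\big[(N_n-R(m_n))U_n\big]+\cE_{n+1}-\cE_n,
\end{equation}
where
$$\cE_n=\E\Big[\tfrac12P(m_n,\E_nm_{n+1})+G(m_n)+\tfrac14(\tfrac13-\varepsilon)m_n^4\Big].$$
By \eqref{apriori}, $0\le\cE_n\le C\,\E(m_n^2+m_{n+1}^2)$ for a constant $C$. Sum \eqref{energy} with weights $r^{|n|}$ and use \eqref{hyp}. There is $\delta>0$ such that, for all $r$ close to $1$,
\begin{equation}\label{summed}
\delta\,\cQ\le\sum_{n\in\mathbb Z}\big(r^{|n-1|}-r^{|n|}\big)\cE_n .
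\end{equation}
The absolute values of the coefficients on the right sum to $2$, and each coefficient tends to $0$ as $r\uparrow1$. In particular $\sum_nQ_n<\infty$. When $\alpha<1$, this and \eqref{Q} imply $\E m_n^2\to0$.

If $\E m_n^2\to0$ as $|n|\to\infty$, then $\cE_n\to0$, and the right side of \eqref{summed} tends to $0$. Thus every $Q_n$ vanishes. For $\alpha<1$ this gives $m_0=0$. For $\alpha=1$ it gives $m_n=m_0$ almost surely for all $n$, and again $m_0=0$.
\end{proof}

\subsection{Second Case}
Let $L<0$ and $K\le(k-1)\ell/2$, and assume \eqref{S}. We first show that
\begin{equation}\label{ell}
k^2\ell\le1.04 .
\end{equation}
Since $c\le K$, the inequality $b\le1$ gives
\begin{equation}\label{bineq}
k^2\sinh2\ell\le\cosh2\ell+\cosh((k-1)\ell).
\end{equation}
For $k=2$, the function $4\sinh2\ell-\cosh2\ell-\cosh\ell$ is increasing. It is positive at $\ell=0.26$, because $4\sinh0.52>2.174$ and $\cosh0.52+\cosh0.26<2.173$. This proves \eqref{ell} for $k=2$.

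For $k\ge3$, at $\gamma=c$ we have $|t_\pm|\le2/k+1/k^2\le7/9$. By \eqref{param}, $\ell\le\frac{81}{32}|d(c)|\le81/(32k^2)$, so $(k-1)\ell\le9/16$. Now \eqref{bineq} gives $k^2\ell\le\cosh((k-1)\ell)<1.17$. Hence $(k-1)\ell\le0.26$, and the same inequality gives $k^2\ell\le\cosh0.26<1.04$.

It follows that, for every $k\ge2$,
\begin{equation}\label{num2}
\ell\le0.26,\quad\kappa\le0.52,\quad k\kappa\le1.04,\quad K\le0.13,\quad kK\le0.52,\quad\alpha\le0.26 .
\end{equation}
In particular \eqref{standing} holds. We shall apply Lemma \ref{key} with $R=0$.

By \eqref{ray}, \eqref{c} and \eqref{Thetabd},
$$|\gamma_n-c|\le\E_n\big[\kappa|\gamma_{n+1}-c|+(K-c)f_{n+1}\big].$$
Also $K-c=k|\varphi(c)|\le\kappa c$, so $K-c\le\kappa K/(1+\kappa)$. Therefore
$$\|\gamma-c\|\lesssim\frac{\kappa K}{1-\kappa^2}\|f\|.$$
The functions $|\rho_i(c,\cdot)|$ are convex and vanish at $0$, so $|\rho_i(c,f)|\le|\rho_i(c,1)|f$. Here
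\begin{align*}
|\rho_1(c,1)|&=\frac k2\int_{\ell-c}^{\ell+c}\tanh^2u\,du\le k\Big(c\ell^2+\frac{c^3}3\Big)\le K\kappa\ell+\frac{kK^3}3<0.021,\\
|\rho_2(c,1)|&=\frac{k^2}2\int_{c-\ell}^{c+\ell}\tanh^2u\,du\le k^2\ell\Big(K^2+\frac{\ell^2}3\Big)<0.042 .
\end{align*}
By \eqref{num2}, $(k+2k\kappa K)\kappa K/(1-\kappa^2)<0.211$. Together with \eqref{dgamma}, these estimates give
$$\|\rho_1\|+\|\rho_2\|\lesssim0.274\,\|f\|=0.274\,\|m\|_4^2 .$$
By the inequalities of H\"older and Young,
$$\langle N,U\rangle\lesssim0.274\,\|m\|_4^3\|U\|_4\le0.274\Big(\tfrac34\|m\|_4^4+\tfrac14\|m-\alpha\T m\|_4^4\Big).$$
Now
$$\tfrac34u^4+\tfrac14(u-\alpha v)^4=Q(u,v)+\tfrac14(u^4-v^4)+\tfrac32\alpha^2u^2v^2-\alpha^3uv^3+\tfrac14\alpha^4v^4 .$$
The weighted sum of the second term is $o(1)\|m\|_4^4$, and $(1-\alpha)\|m\|_4^4\lesssim\cQ$ by \eqref{Q}. Hence
$$\langle N,U\rangle\lesssim0.274\Big(1+\frac{6\alpha^2+4\alpha^3+\alpha^4}{4(1-\alpha)}\Big)\cQ\le0.274\cdot1.17\,\cQ\le0.321\,\cQ .$$
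Since $0.321<1/3$ and $\alpha<1$, Lemma \ref{key} proves case (2).\qed

\subsection{Third Case}
Let $L<0$ and $k\ge100$, and assume \eqref{S}. Now $\alpha$ can equal $1$, and then $\cQ$ controls only the increments of $m$. We therefore subtract from $N$ the value that it would have if $m$ were constant along the ray.

\emph{Step 1: the constants.} At $\gamma=c$ we have $s\le2/k$, $|d|\le1/k^2$ and $|t_\pm|\le0.0201$. Since $c\pm L=\artanh t_\pm$, it follows that $c\le2.001/k$ and $\ell\le1.001/k^2$. Using $K\le(1+\kappa)c$, we get
$$\kappa\le1.001/k,\qquad K\le2.025/k,\qquad\tau\le2.04/k,\qquad(1-\tau^2)^{-2}\le1.001 .$$
Thus \eqref{standing} holds.

Since $\Theta$ is nonincreasing in $\gamma$, the equation
\begin{equation}\label{hat}
\hat\gamma(f)=K+k\Theta(\hat\gamma(f),f)
\end{equation}
defines a smooth function $\hat\gamma:[0,1]\to[0,K]$ with $\hat\gamma(0)=c$. By \eqref{dTheta}, $|\hat\gamma'|\le(1-\kappa)\Lambda$, where
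$$\Lambda=\frac{\kappa K}{(1-\kappa)(1-\tau^2)^2}\le\frac{2.06}{k^2}.$$
Put $\hat\rho_i(f)=\rho_i(\hat\gamma(f),f)$ and $\varepsilon_i=\sup|\partial_f\rho_i|+\Lambda\sup|\partial_\gamma\rho_i|$. Then $\hat\rho_i(0)=0$ and $|\hat\rho_i'|\le\varepsilon_i$. Differentiating under the integral sign gives
$$|\partial_f\rho_1|\le\frac{kK\tau^2}{(1-\tau^2)^2}\le\frac{8.5}{k^2},\qquad
|\partial_f\rho_2|\le\frac{k^2\ell\tau^2}{(1-\tau^2)^2}\le\frac{4.2}{k^2}.$$
With \eqref{dgamma} this yields
\begin{equation}\label{eps}
\varepsilon_1\le\frac{2.06}k+\frac{8.5}{k^2}\le0.0215,\qquad
\varepsilon_2\le\frac{4.2}{k^2}+\frac{8.4}{k^3}\le0.00043 .
\end{equation}
We take $R(u)=u\big(\hat\rho_1(u^2)+\hat\rho_2(u^2)\big)$. It satisfies $|R'(u)|\le3\varepsilon u^2$ with $\varepsilon=\varepsilon_1+\varepsilon_2$.

\emph{Step 2: quantities controlled by $\cQ$.} We have $Q=\frac12X^2+\frac14Y^2$, where
$$X=|u(u-\alpha v)|,\qquad Y=(u^4+v^4-2\alpha^2u^2v^2)^{1/2}.$$
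Both $|u^2-v^2|$ and $|u^2-\alpha^2v^2|$ are at most $Y$. Consequently
\begin{equation}\label{pt1}
(u-\alpha v)^2=2u(u-\alpha v)-(u^2-\alpha^2v^2)\le2X+Y.
\end{equation}
The expression $4Q-u^2(u-v)^2$ is affine in $\alpha$, and is at least $(u^2-v^2)^2$ at $\alpha=0$ and at $\alpha=1$. Therefore
\begin{equation}\label{pt2}
|u(u-v)|\le2\sqrt Q,\qquad(u-v)^2=2u(u-v)-(u^2-v^2)\le6\sqrt Q .
\end{equation}

Let $\mathbf X,\mathbf Y$ be the norms of the sequences $X,Y$ evaluated at $(u,v)=(m_n,m_{n+1})$. Then $\cQ=\frac12\mathbf X^2+\frac14\mathbf Y^2$. The bounds above and Jensen's inequality give
\begin{equation}\label{n1}
\|mU\|\le\mathbf X\le\sqrt{2\cQ},\qquad\|\T f-f\|\le\mathbf Y\le2\sqrt{\cQ},\qquad\|U^2\|\le2\mathbf X+\mathbf Y.
\end{equation}
For $i=1,2$ it follows that
\begin{equation}\label{n2}
\begin{split}
\|(\T^im)U\|^2&=\|mU\|^2+\langle\T^if-f,U^2\rangle\\
&\lesssim\mathbf X^2+i\mathbf Y(2\mathbf X+\mathbf Y)\le i(\mathbf X+\mathbf Y)^2\le6i\,\cQ .
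\end{split}
\end{equation}
We also have
\begin{equation}\label{n3}
\|m(\T m-m)\|\le2\sqrt{\cQ},\qquad\|m(\T^2m-m)\|\lesssim10\sqrt{\cQ}.
\end{equation}
The first bound is \eqref{pt2}. For the second, write
$$u_0(u_2-u_0)=u_0(u_1-u_0)+u_1(u_2-u_1)+(u_0-u_1)(u_2-u_1).$$
By \eqref{pt2} and the Cauchy--Schwarz inequality, the three terms contribute $2$, $2$ and $6$.

\emph{Step 3: the remainder.} Let $D_n=\gamma_n-\hat\gamma(f_n)$. Equations \eqref{ray} and \eqref{hat} give
$$|D_n|\le\E_n\big[|\hat\gamma(f_{n+1})-\hat\gamma(f_n)|+\kappa|D_{n+1}|\big].$$
Hence
\begin{equation}\label{D}
\|D\|\lesssim\Lambda\|\T f-f\|\le2\Lambda\sqrt{\cQ}.
\end{equation}
Thus $\|\rho_i-\hat\rho_i(f)\|\lesssim2\varepsilon_i\sqrt{\cQ}$, and by \eqref{n1},
\begin{equation}\label{n4}
\|\T^i\rho_i-\hat\rho_i(f)\|\lesssim2(i+1)\varepsilon_i\sqrt{\cQ}.
\end{equation}
Decompose
\begin{equation}\label{dec}
N-R(m)=\sum_{i=1}^2\Big[(\T^im)\big(\T^i\rho_i-\hat\rho_i(f)\big)+(\T^im-m)\hat\rho_i(f)\Big].
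\end{equation}
Since $|\hat\rho_i(f)|\le\varepsilon_im^2$, the estimates \eqref{n1}--\eqref{n4} give
\begin{align*}
\langle N-R(m),U\rangle
&\le\sum_{i=1}^2\Big[\|(\T^im)U\|\,\|\T^i\rho_i-\hat\rho_i(f)\|+\varepsilon_i\|mU\|\,\|m(\T^im-m)\|\Big]\\
&\lesssim\big[(4\sqrt6+2\sqrt2)\varepsilon_1+(6\sqrt{12}+10\sqrt2)\varepsilon_2\big]\cQ .
\end{align*}
We may therefore take $\varepsilon'=12.7\varepsilon_1+35\varepsilon_2$. By \eqref{eps},
$$\varepsilon+\varepsilon'=13.7\varepsilon_1+36\varepsilon_2<0.311<\tfrac13 .$$
Lemma \ref{key} applies, and finishes the proof when $\alpha<1$.

\emph{Step 4: the Lifshitz point.} If $\alpha=1$, then $(a,b)=(2,1)$. We know that $\sum_nQ_n<\infty$, and must show that $\E m_n^2\to0$ as $|n|\to\infty$. By \eqref{pt2}, $m_{n+1}-m_n\to0$ in mean, and so $w_n\to0$ in mean. Letting $r\uparrow1$ in \eqref{D} gives $\sum_n\E D_n^2<\infty$. By \eqref{dec}, $N_n-R(m_n)\to0$ in mean. Equation \eqref{scalar} now shows that $\E|g(m_n)-R(m_n)|\to0$. Since $|g(u)-R(u)|\ge(\frac13-\varepsilon)|u|^3$, we get $\E m_n^2\to0$. This proves case (3) and completes the proof of Theorem \ref{main}.\qed

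\subsection{The Tree of Order Three}
The hypotheses (1)--(3) cannot simply be removed from Theorem \ref{main}.

\begin{prop}\label{three}
Let $k=3$. Every neighborhood of $(K,L)=(\ln\frac72,-\frac14\ln\frac{16}7)$ contains a nonempty open set on which both inequalities in \eqref{S} are strict and there are at least five translation-invariant Gibbs measures.
\end{prop}

\begin{proof}
Equation \eqref{hat} defines $\hat\gamma$ for all $L<0$ and $K\ge0$. The fixed points of $F$ correspond to the zeros of the odd function
$$\chi(B)=k\Psi+k^2\Phi-B,\qquad\text{evaluated at }\gamma=\hat\gamma(\tanh^2B).$$
Write $s,d$ for $s(c),d(c)$. We have $s'=1-s^2-d^2$, $d'=-2sd$ and $\hat\gamma'(0)=-ksd/(1-kd)$. Expanding \eqref{PhiPsi} gives $\chi=(a-b-1)m+\chi_3m^3+O(m^5)$, where
$$\chi_3=k\Big(\frac{s^3}3+sd^2\Big)+k^2\Big(s^2d+\frac{d^3}3\Big)-\frac13-\frac{ksd}{1-kd}\big[k(1-s^2-d^2)-2k^2sd\big].$$
By \eqref{param}, the given point has $(a,b)=(2,1)$, that is, $s=2/3$ and $d=-1/9$. There the linear coefficient vanishes, and
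$$\chi_3=\frac{26}{81}-\frac{109}{243}-\frac13+\frac16\cdot\frac{80}{27}=\frac8{243}>0.$$
So $\chi(B_0)>0$ for some $B_0>0$, and this persists for nearby parameters.

By \eqref{param}, $(a,b)$ are local coordinates. Choose nearby parameters with $b<1$ and $a<1+b$. Then $\chi(B)<0$ for small $B>0$, and also for large $B$ because $\Phi$ and $\Psi$ are bounded. Thus $\chi$ has at least two positive zeros, their negatives, and the zero $B=0$.
\end{proof}

\section{The periodic Gibbs measures}

We say that $\mu_h$ has \emph{least period} $q$ if $h_y$ depends only on $|y|$ and this sequence has least period $q$. By Theorem \ref{reduction}, this is a property of the measure. Period two was obtained in \cite{A,RAU}. We obtain higher periods by a Lyapunov--Schmidt argument on the modulated curve.

In this section $L<0$, and $K$ may have either sign. We define $a,b$ by \eqref{ab} using the unique root of \eqref{c}. By \eqref{param}, the map $(K,L)\mapsto(a,b)$ is a diffeomorphism onto the region
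\begin{equation}\label{range}
b>0,\qquad|a|/k+b/k^2<1.
\end{equation}

\begin{thm}\label{periodic}
Let $\omega=2\pi p/q\in(0,\pi)$ with $\gcd(p,q)=1$. If $k=2$, assume that $|\cos\omega|<3/4$. Then there are couplings with $(a,b)$ arbitrarily close to $(2\cos\omega,1)$ for which the model has a Gibbs measure of least period $q$. Consequently every least period $q\ge3$ occurs for $k\ge3$, and every least period $q\ge3$ with $q\neq12$ occurs for $k=2$.
\end{thm}

\begin{proof}
The point $(2\cos\omega,1)$ lies in \eqref{range}. We solve $h_n=F(h_{n+1})$ for $n\in\mathbb Z/q\mathbb Z$, with $(a,b)$ near this point and $h_n$ near $h^*$. Since $k|d(c)|=b/k<1$, the implicit function theorem solves the equations for $\gamma_n$ smoothly in terms of $(B,a,b)$, with $\gamma_n=c+O(|B|^2)$. Eliminating $A_n$ leaves
$$B_n-aB_{n+1}+bB_{n+2}=O(|B|^3).$$
Let $\Pi$ be the plane spanned by the sequences $\cos\omega n$ and $\sin\omega n$. Substitute $B_n=\delta(\cos\omega n+\zeta_n)$ with $\zeta\perp\Pi$, and divide by $\delta$. The resulting equation is smooth in $(\delta,\zeta,a,b)$ and holds at $(0,0,2\cos\omega,1)$.

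At that point its derivative in $\zeta$ is $1-2\cos\omega\,\T+\T^2$. This operator is invertible on $\Pi^\perp$, because the polynomial $1-2z\cos\omega+z^2$ vanishes only at $e^{\pm i\omega}$. The derivatives in $a$ and $b$ are $-\cos\omega(n+1)$ and $\cos\omega(n+2)$. They span $\Pi$, since $\sin\omega\neq0$. The implicit function theorem gives a solution $(\zeta,a,b)$ for each small $\delta\ne0$. The sequence $B$ has a nonzero Fourier coefficient at the primitive frequency $\omega$, so its least period is $q$.

For $k\ge3$, take $p=1$. For $k=2$, it suffices to find $p$ coprime to $q$ with $1/8\le p/q\le3/8$. For $q=3,4$ take $p=1$. For odd $q\ge5$ take a power of two in $[q/8,q/4]$. For $q=2j$ with $j\ge3$ odd, take whichever of $(j\pm1)/2$ is odd. For $q=4j$, take $p=j+1$ if $j$ is even, and $p=j+2$ if $j\ge5$ is odd. Only $q=12$ is omitted.
\end{proof}

\section{Conclusions}

We have obtained the following results for the Vannimenus model.
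\begin{itemize}
\item For $k\ge100$, the phase transition region is determined for all couplings and temperatures. The Gibbs measure is unique exactly when \eqref{S} holds.
\item For every $k\ge2$, the same criterion is exact when $J_p\ge0$ or $|J|\le\frac{k-1}2|J_p|$.
\item For all $k\ge2$ and all couplings, the failure of \eqref{S} implies a phase transition.
\item For $k=3$, a strictly stable paramagnetic fixed point can coexist with four other translation-invariant solutions.
\item Every least period $q\ge3$ occurs, with the possible exception $(k,q)=(2,12)$.
\end{itemize}
We have not determined the uniqueness region when $2\le k\le99$, $J_p<0$, $|J|>\frac{k-1}2|J_p|$ and \eqref{S} holds. The constants $100$ and $\frac{k-1}2$ are not optimized, but Proposition \ref{three} shows that the answer in this remaining range is not always given by \eqref{S}.

\end{document}
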